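\documentclass{compositio}
\usepackage{amssymb, amsmath}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Perf}{\mathrm{Perf}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Finiteness of the lowest $K$-groups of arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separated scheme of finite type over $\ZZ$ of dimension $d$. We combine alterations with pro cdh descent to prove that $K_n(X)$ is finitely generated up to a group of finite exponent when $n \leq 1-d$, and also when $n = 2-d$ if $X$ is proper or of positive characteristic. This is a partial answer to the finite generation problem of Bass for singular schemes.
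\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bas73} Bass asks whether the $K$-groups of a regular ring of finite type over $\ZZ$ are finitely generated. For regular schemes this is known in dimension at most one by work of Quillen, and for $K_0$ in dimension two by work of Bloch and Kato--Saito; see \cite[Section 4.7]{Kah05}. For singular schemes finite generation fails in general. On the other hand, the $K$-groups of a noetherian scheme of dimension $d$ vanish below degree $-d$ \cite{KST18}, and one can ask whether the first few groups above this bound are finitely generated. For $d = 1$ this question contains the finiteness of the class number of an order. The negative $K$-groups of normal surfaces were computed in \cite{Wei01} using a resolution of singularities.

We prove the following theorem, in which $K$ is non-connective $K$-theory \cite{TT90} and $KH$ is homotopy $K$-theory \cite{Wei89}.

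\begin{theo} \label{theo:main}
Let $X$ be a separated scheme of finite type over $\ZZ$ of dimension $d$, and let $A$ be one of the following groups:
\begin{enumerate}
\item[(a)] $K_n(X)$ with $n \leq 1-d$;
\item[(b)] $KH_n(X)$ with $n \leq 2-d$;
\item[(c)] $K_n(X)$ with $n \leq 2-d$, where $X$ is proper over $\ZZ$;
\item[(d)] $K_n(X)$ with $n \leq 2-d$, where $\OO_X$ is killed by a positive integer.
\end{enumerate}
Then $A \cong \ZZ^r \oplus T$ with $r$ finite and $T$ of finite exponent. The $l$-primary part of $T$ is finite for every prime $l$ invertible on $X$. If $d \leq 3$, then $A$ is finitely generated in cases (a), (b) and (c).
\end{theo}

This falls short of a complete answer. For $d \geq 4$ we do not show in cases (a)--(c) that $T$ is finite at the residue characteristics of $X$. The range of degrees, however, cannot easily be improved. Case (a) is false for $n = 2-d$, the group $T$ can be infinite in case (d), and case (b) for $n = 3-d$ would imply that $K_0$ of every regular arithmetic threefold has finite rank (Proposition~\ref{prop:limits}).

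The proof is an induction on $d$. Given a regular alteration $Y \to X$, we compare the $K$-theory of $X$ relative to a sufficiently thick nowhere dense closed subscheme with the corresponding relative $K$-theory of $Y$. The trace argument takes place on a single finite flat morphism, and so loses only a bounded amount of torsion. The nilpotent thickenings which appear are controlled by coherent cohomology in the top two degrees.

Replacing a resolution by an alteration, a flattening and a trace is a technique used by Kelly to prove the vanishing of negative $K$-groups away from the characteristic \cite{Kel14}. With rational coefficients, alterations were used in a similar way for arithmetic schemes by Gillet and Soul\'e \cite{GS09}. Such methods already suffice for case (b) after tensoring with $\mathbb{Q}$, or over a finite field after inverting the characteristic. The point of Theorem~\ref{theo:main} is that no prime is inverted, and that it applies to $K$-theory itself in mixed characteristic. For the latter we rely on the pro cdh descent theorem of Kerz, Strunk and Tamme \cite{KST18}.

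\section{Relative $K$-theory and alterations} \label{sec:alterations}

All schemes are separated and of finite type over $\ZZ$. The dimension of such a scheme does not change on passing to a dense open subscheme or to an alteration, and a nowhere dense closed subscheme has smaller dimension.

The letter $E$ denotes either $K$ or $KH$. For a closed subscheme $Z \subset X$ we write $E(X,Z)$ for the homotopy fibre of $E(X) \to E(Z)$, and $mZ$ for the subscheme defined by the $m$th power of the ideal of $Z$.

\begin{defi}
Let $P$ be a set of primes. A \emph{$P$-integer} is a positive integer all of whose prime factors are in $P$. An abelian group $A$ is \emph{$P$-small} if $NA$ is finitely generated for some $P$-integer $N$.
\end{defi}

When $P$ is empty, $P$-small means finitely generated.

\begin{lemm} \label{lemm:serre}
The $P$-small groups are closed under subgroups, quotients and extensions. Every $P$-small group has the form $\ZZ^r \oplus T$, where $r$ is finite, $T$ has finite exponent, and the $l$-primary part of $T$ is finite for $l \notin P$.
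\end{lemm}

\begin{proof}
Subgroups and quotients are clear. Suppose that $A' \subset A$, and that $N'A'$ and $N''(A/A')$ are finitely generated. Then $N''A \subset B + A'$ for a finitely generated subgroup $B$. Hence $N'N''A$ is contained in the finitely generated group $N'B + N'A'$.

Now suppose that $NA$ is finitely generated, and let $T$ be the torsion subgroup of $A$. Then $NT$ is finite, which gives both assertions about $T$. The group $A/T \cong N(A/T)$ is finitely generated and torsion free, hence free, and so $A \to A/T$ splits.
\end{proof}

We will use the following descent theorem. The statement for $KH$ follows from cdh descent and invariance under nilpotent thickenings.

\begin{theo}[{(Kerz--Strunk--Tamme \cite[Theorem A]{KST18}, Cisinski \cite{Cis13})}] \label{theo:descent}
Let $X' \to X$ be a proper morphism which is an isomorphism outside a closed subscheme $Z \subset X$, and let $Z' = Z \times_X X'$. For every $n$ the morphism
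\[ \{ E_n(X, mZ) \}_m \to \{ E_n(X', mZ') \}_m \]
is an isomorphism of pro abelian groups.
\end{theo}

In particular, the kernels form a pro-zero system. So for a given $n$ there is an $m$ such that the kernel of $E_n(X,mZ) \to E_n(X',mZ')$ maps to zero in $E_n(X)$. This is the only consequence that we need.

\begin{lemm} \label{lemm:trace}
Let $g : Y \to X$ be finite locally free of constant rank $e \geq 1$. There is an integer $k$ such that, for every closed subscheme $Z \subset X$ and every $n$, the kernel of
\[ g^* : E_n(X,Z) \to E_n(Y, Z \times_X Y) \]
is killed by $e^k$.
\end{lemm}

\begin{proof}
As $g$ is finite and flat, the direct image functors $\Perf(S \times_X Y) \to \Perf(S)$ commute with pullback in the $X$-scheme $S$. They define a morphism of presheaves $K(- \times_X Y) \to K(-)$, and therefore one for $KH$. Taking fibres along $Z \to X$ gives a morphism $g_*$ of relative groups. By the projection formula, $g_*g^*$ is multiplication by the class $b = [g_*\OO_Y] \in K_0(X)$.

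Choose an open covering $U_1, \dots, U_k$ of $X$ on which $g_*\OO_Y$ is free. The class $b-e$ vanishes on $U_i$, so by localisation \cite[Theorem 7.4]{TT90} it lifts to a class with support in $X \setminus U_i$. The product of these lifts has empty support, and hence $(b-e)^k = 0$. It follows that $b$ divides $e^k$ in the ring $K_0(X)$, and so $e^k$ kills the kernel of $g^*$.
\end{proof}

We need alterations in the following form. It refines theorems of de Jong \cite{dJ96} and Gabber \cite{ILO}, and the last sentence is due to Cossart and Piltant \cite[Theorem 1.1]{CP19}.

\begin{theo}[{(Temkin \cite[Theorem 1.2.5]{Tem17})}] \label{theo:alteration}
Let $X$ be integral. There is a proper, surjective, generically finite morphism $Y \to X$, with $Y$ integral and regular, whose degree is divisible only by primes that are not invertible on $X$. If $\dim X \leq 3$, the degree can be taken to be one.
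\end{theo}

The next proposition is the inductive step for reduced schemes.

\begin{prop} \label{prop:step}
Let $X$ be reduced of dimension $d$ with irreducible components $X_i$. Let $Y_i \to X_i$ be proper, surjective and generically finite, with $Y_i$ integral, of degree a $P$-integer $e_i$. Put $Y = \coprod Y_i$. Suppose that
\begin{enumerate}
\item $E_n(Y)$ is $P$-small, and
\item $E_n(W)$ and $E_{n+1}(W)$ are $P$-small for every proper $X$-scheme $W$ of dimension less than $d$.
\end{enumerate}
Then $E_n(X)$ is $P$-small.
\end{prop}

\begin{proof}
By the flattening theorem \cite[Th\'eor\`eme 5.2.2]{RG71} there are blow-ups $X_i' \to X_i$ with nowhere dense centres such that the strict transforms $Y_i' \to X_i'$ are flat. Being also proper and generically finite, they are finite locally free of rank $e_i$. Put $X' = \coprod X'_i$ and $Y' = \coprod Y'_i$. Since $X$ is reduced, $X' \to X$ is an isomorphism outside a nowhere dense closed subscheme $Z$. Let $Z'$, $W$ and $W'$ be the inverse images of $Z$ in $X'$, $Y$ and $Y'$. Both $Z$ and $W$ are proper over $X$ and have dimension less than $d$.

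Consider the commutative square
\[
\begin{array}{ccc}
E_n(X,mZ) & \stackrel{\alpha}{\longrightarrow} & E_n(Y,mW) \\
{\scriptstyle \beta} \downarrow & & \downarrow \\
E_n(X',mZ') & \stackrel{\gamma}{\longrightarrow} & E_n(Y',mW')
\end{array}
\]
and the canonical morphism $\iota : E_n(X,mZ) \to E_n(X)$. Using Theorem~\ref{theo:descent}, fix $m$ such that $\iota(\ker \beta) = 0$. Lemma~\ref{lemm:trace}, applied to each $Y_i' \to X_i'$, gives a $P$-integer $N$ which kills $\ker \gamma$. The square shows that $N \ker \alpha \subset \ker \beta$. Therefore $\iota(\ker \alpha)$ is killed by $N$, and in particular is $P$-small.

The exact sequence
\[ E_{n+1}(mW) \to E_n(Y,mW) \to E_n(Y) \]
and our hypotheses show that the target of $\alpha$ is $P$-small. The group $\mathrm{im}(\iota)/\iota(\ker \alpha)$ is a quotient of $\mathrm{im}(\alpha)$, so it is $P$-small, and hence so is $\mathrm{im}(\iota)$. Finally, the cokernel of $\iota$ is a subgroup of the $P$-small group $E_n(mZ)$.
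\end{proof}

\section{Finiteness of $K$-theory} \label{sec:finiteness}

The schemes $mZ$ and $mW$ above are usually not reduced. This does not matter for $KH$, but for $K$ we must control nilpotent thickenings.

\begin{lemm} \label{lemm:top}
If $\dim X = d$ and $\mathcal{F}$ is a coherent sheaf on $X$, then $H^d(X,\mathcal{F})$ is a finitely generated abelian group.
\end{lemm}

\begin{proof}
By Nagata's theorem, $X$ is a dense open subscheme of a proper $\ZZ$-scheme $\overline{X}$, which again has dimension $d$. Extend $\mathcal{F}$ to a coherent sheaf $\overline{\mathcal{F}}$. On a noetherian space of dimension $d$, cohomology with support in a closed subset vanishes above degree $d$. Hence $H^d(\overline{X},\overline{\mathcal{F}}) \to H^d(X,\mathcal{F})$ is surjective. Its source is finitely generated by properness.
\end{proof}

\begin{lemm} \label{lemm:nil}
Let $\dim X = d$, and let $X_0 \subset X$ be defined by an ideal $\NN$ with $\NN^2 = 0$. Then $K_n(X,X_0) = 0$ for $n \leq -d$, the group $K_{1-d}(X,X_0)$ is finitely generated, and there is a surjection
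\[ K_{2-d}(X,X_0) \to H^{d-1}(X,\NN) \]
with finitely generated kernel.
\end{lemm}

\begin{proof}
Let $\KK_j$ be the Zariski sheaf associated to $U \mapsto K_j(U, U \cap X_0)$. For a local ring $R$ and a square zero ideal $I$ we have $K_j(R,I) = 0$ for $j \leq 0$, and $K_1(R,I) = 1+I \cong I$. So $\KK_j = 0$ for $j \leq 0$ and $\KK_1 \cong \NN$. The Zariski descent spectral sequence \cite[Theorem 10.3]{TT90}
\[ H^i(X,\KK_j) \Rightarrow K_{j-i}(X,X_0) \]
is concentrated in $0 \leq i \leq d$ and $j \geq 1$, and its differentials have bidegree $(s,s-1)$ with $s \geq 2$. It gives the asserted vanishing, an isomorphism $K_{1-d}(X,X_0) \cong H^d(X,\NN)$, and an exact sequence
\[ H^d(X,\KK_2) \to K_{2-d}(X,X_0) \to H^{d-1}(X,\NN) \to 0. \]
In view of Lemma~\ref{lemm:top}, it remains to prove that $H^d(X,\KK_2)$ is finitely generated.

Let $R$ be a commutative ring and $I$ a square zero ideal. By a theorem of Keune \cite[Theorem III.5.11.1]{Wei13}, the group $K_2(R,I)$ is generated by the Dennis--Stein symbols $\langle a,b \rangle$ with $a$ or $b$ in $I$. Written additively, they satisfy $\langle a,b \rangle = -\langle b,a \rangle$ and
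\begin{align}
\langle a,b \rangle + \langle a,c \rangle &= \langle a, b+c-abc \rangle, \label{eq:add} \\
\langle a,bc \rangle &= \langle ab,c \rangle + \langle ac,b \rangle, \label{eq:leibniz}
\end{align}
where in \eqref{eq:add} either $a$ or both $b$ and $c$ lie in $I$, and in \eqref{eq:leibniz} one of $a,b,c$ lies in $I$.

Let $x,y \in I$ and $a,b \in R$. By \eqref{eq:add} and antisymmetry, $\langle x,a \rangle$ is additive in $x$. By \eqref{eq:leibniz} we have $\langle x,ay \rangle = \langle xa,y \rangle$. Hence the subgroup $D$ generated by the $\langle x,y \rangle$ is a quotient of $I \otimes_R I$. Two applications of \eqref{eq:add} give
\[ \langle x,a \rangle + \langle x,b \rangle = \langle x,a+b-xab \rangle = \langle x,a+b \rangle + \langle x,-xab \rangle, \]
so modulo $D$ the symbol $\langle x,a \rangle$ is also additive in $a$. Together with \eqref{eq:leibniz}, this shows that $x \otimes da \mapsto \langle x,a \rangle$ defines a surjection
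\[ I \otimes_R \Omega^1_{R/\ZZ} \to K_2(R,I)/D. \]

These maps are natural in $(R,I)$. Thus, as a sheaf of abelian groups, $\KK_2$ is an extension of a quotient of $\NN \otimes_{\OO_X} \Omega^1_{X/\ZZ}$ by a quotient of $\NN \otimes_{\OO_X} \NN$. The functor $H^d(X,-)$ is right exact on abelian sheaves, so Lemma~\ref{lemm:top} completes the proof.
\end{proof}

The arithmetic input is the following known part of Bass's conjecture.

\begin{theo} \label{theo:regular}
If $Y$ is regular and $n + \dim Y \leq 2$, then $K_n(Y) = KH_n(Y)$ is finitely generated.
\end{theo}

Indeed, $K$ and $KH$ agree on regular schemes \cite{Wei89} and vanish there in negative degrees \cite[Proposition 6.8]{TT90}. What remains is the case $\dim Y \leq 1$, covered by Quillen's theorems, and $K_0$ of a surface, due to Bloch and Kato--Saito \cite[Section 4.7]{Kah05}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Put $E = KH$ in case (b) and $E = K$ otherwise. Put $c = 1$ in case (a) and $c = 2$ otherwise. Let $P$ be empty if $d \leq 3$ and we are in case (a), (b) or (c). In all other situations let $P$ be the set of primes that are not invertible on $X$. By Lemma~\ref{lemm:serre} it suffices to prove the following statement.
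\begin{quote}
For every proper $X$-scheme $V$ with $\dim V \leq d$, and every $n \leq c - \dim V$, the group $E_n(V)$ is $P$-small.
\end{quote}
We use induction on $\dim V$, starting from the empty scheme.

Suppose first that $V$ is reduced. Theorem~\ref{theo:alteration} provides regular alterations of its irreducible components whose degrees are $P$-integers. Let $Y$ be their disjoint union. Then $E_n(Y)$ is finitely generated by Theorem~\ref{theo:regular}. If $W$ is a nonempty proper $V$-scheme with $\dim W < \dim V$, then $n+1 \leq c - \dim W$. So $E_n(W)$ and $E_{n+1}(W)$ are $P$-small by induction, and Proposition~\ref{prop:step} shows that $E_n(V)$ is $P$-small.

Now let $V$ be arbitrary. In case (b) we have $KH(V) \simeq KH(V_{\mathrm{red}})$, and we are done. In the other cases, factor $V_{\mathrm{red}} \to V$ into finitely many closed immersions $V_0 \subset V_1$ defined by square zero ideals $\NN$. It is enough to show that each $K_n(V_1,V_0)$ is $P$-small. By Lemma~\ref{lemm:nil} this holds for $n \leq 1 - \dim V$, which settles case (a). For $n = 2 - \dim V$ the same lemma reduces us to the group $H^{\dim V - 1}(V_1,\NN)$. In case (c) this group is finitely generated because $V_1$ is proper over $\ZZ$. In case (d) it is killed by the additive order of $1 \in \OO(X)$, which is a $P$-integer.
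\end{proof}

We finish with the limitations mentioned in the introduction.

\begin{prop} \label{prop:limits}
Let $d \geq 1$.
\begin{enumerate}
\item There is a scheme $X$ of dimension $d$ such that $K_{2-d}(X)$ is not $P$-small for any $P$.
\item There is an $\FF_p$-scheme $X$ of dimension $d$ such that $K_{2-d}(X)$ is not finitely generated.
\item For every regular scheme $Y$ of dimension $m \leq d$ and every $n$, there is a scheme $X$ of dimension $d$ such that $K_n(Y)$ is a direct summand of $KH_{n+m-d}(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be $\ZZ[1/2]$ or $\FF_p[t]$. Put $X_0 = \PP^{d-1}_R$, and let $X$ be the split square zero extension of $X_0$ by $\OO(-d)$. Then $K_{2-d}(X,X_0)$ is a direct summand of $K_{2-d}(X)$. By Lemma~\ref{lemm:nil} it surjects onto $H^{d-1}(X_0,\OO(-d)) \cong R$. The two choices of $R$ give the first two assertions.

For the third, put $C = \Spec \{ f \in \ZZ[t] : f(0) = f(1) \}$. For any scheme $S$, the finite morphism $\mathbb{A}^1_S \to S \times C$ is an isomorphism outside a copy of $S$ whose inverse image is $S \sqcup S$. By descent and homotopy invariance, $KH(S \times C)$ is the homotopy pullback of two copies of the diagonal $KH(S) \to KH(S)^2$. Hence
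\[ KH_{j-1}(S \times C) \cong KH_{j-1}(S) \oplus KH_j(S) \]
for all $j$, and we can take $X = Y \times C^{d-m}$.
\end{proof}

\begin{rema}
In cases (a)--(c) the only torsion lost in the proof comes from the degrees of the alterations. The groups are therefore finitely generated if every integral proper $X$-scheme of dimension at most $d$ has a resolution of singularities. Resolution in positive characteristic has recently been announced; see the contribution of Perry and Schreieder to \cite{JS26}, including its Remark 2. We have not used it, and it does not by itself cover schemes of mixed characteristic.
\end{rema}

\end{document}
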